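\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Mult}{Mult}
\def\Enn{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The First-Order Theory of Binary $\alpha$-Free Words is Decidable
Exactly for Computable $\alpha\le 7/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schaeffer and Shallit proved that the first-order theory of the binary
$\alpha$-free words is decidable for rational $\alpha$ with
$2<\alpha\le 7/3$. We settle the question for infinite binary words and
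every real $\alpha>2$. Up to $7/3$ the theory is Turing equivalent to
$\alpha$, and beyond $7/3$ it is $\Pi^1_1$-hard. The second statement comes
from a general theorem: Presburger arithmetic, expanded by any word with
exponentially many factors, defines multiplication.
\end{abstract}

\section{Introduction}

Presburger arithmetic, the first-order theory of $(\Enn,<,+)$, remains
decidable when an automatic sequence is added to it. This follows from the
work of B\"uchi \cite{Buchi} and Bruy\`ere et al.~\cite{BHMV}.

The same method can handle a whole family of words at once, provided that
each member has a code an automaton can read. This has been done for the
paperfolding words \cite{GMSS} and the Sturmian words \cite{HMOSSS}.
Schaeffer and Shallit \cite{SS} did it for the binary overlap-free words,
and for the binary $\alpha$-free words when $\alpha$ is rational and
$2<\alpha\le7/3$. As far as we know, this range has not been extended since.

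In this paper we determine the exact range. For real $\alpha>2$, \emph{the
first-order theory of the infinite binary $\alpha$-free words is decidable
if and only if $\alpha$ is computable and $\alpha\le7/3$}. For example, the
theory of the $\sqrt5$-free words is decidable, while that of the cubefree
words is not even arithmetical.

For irrational $\alpha$, being $\alpha$-free is not a first-order condition,
so the argument of \cite{SS} does not apply. We show instead that the truth
of a given sentence can change, as $\alpha$ grows, only at a rational number
that can be computed. A comparable rationality theorem for the critical
exponent of a single automatic sequence is in \cite{SSce}.

The negative half needs no special property of power-free words. We prove
that \emph{every} class of words with exponentially many factors has an
undecidable theory. For the class of all binary words, Halpern \cite{Halpern}
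proved $\Pi^1_1$-completeness. Our proof adapts the method of coding by best
approximations of Hieronymi and Tychonievich \cite{HT}. For other undecidable
expansions of Presburger arithmetic, see \cite{HS,KNO}; we have not found
the exponential criterion in the literature.

As applications, we treat larger alphabets, and we show that the rationality
hypothesis of \cite{SS} cannot be dropped if one may also quantify over
words. The cases we leave open are listed in Section~\ref{further}.

\section{Definitions and basic concepts}

Words are indexed from $0$, and $x[i..j)$ is the factor occupying positions
$i,\ldots,j-1$. We write $\lcp(x,y)$ for the length of the longest common
prefix of $x$ and $y$. The \emph{exponent} of a nonempty finite word is its
length divided by its least period; thus {\tt ingoing} has exponent $7/4$.
The \emph{critical exponent} $\ce({\bf w})$ is the supremum of the exponents
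of the finite factors of $\bf w$.

A word is \emph{$\alpha$-free} if all these exponents are $<\alpha$, and
\emph{$\alpha^+$-free} if they are all $\le\alpha$. \emph{Overlap-free} means
$2^+$-free. The symbols $\alpha$ and $\alpha^+$ are the \emph{extended reals},
with $\alpha<\alpha^+<\beta$ for every real $\beta>\alpha$. An extended real
is rational or computable if the underlying real is, and it has the same
Turing degree. Let $F_k(\alpha)$ be the set of infinite $\alpha$-free words
over $\{0,\ldots,k-1\}$. The set $F_2(\alpha)$ is nonempty exactly when
$\alpha\ge2^+$.

As in \cite{SS}, a word $\bf w$ is identified with the structure
$$(\Enn,<,+,0,1,V_2,\ n\mapsto{\bf w}[n]),$$
where $V_2(n)$ is the largest power of $2$ dividing $n$. Finite words are
padded with a blank symbol. For a set $\cal C$ of words, $\FO({\cal C})$ is
the set of sentences true in every member of $\cal C$. Equality of two
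factors, given by their positions and lengths, is first-order expressible.
So is $\alpha$-freeness for each rational extended real $\alpha$.

A language $L$ is \emph{factorial} if it is closed under taking factors.
Let $p_L(n)$ count its words of length $n$. This function is
submultiplicative, so
$$\rho(L):=\lim_n p_L(n)^{1/n}=\inf_{n\ge1}p_L(n)^{1/n}.$$
We call $L$ \emph{exponential} if $\rho(L)>1$.

Let $\mu$ be the morphism $0\mapsto01$, $1\mapsto10$, and let
${\bf t}=01101001\cdots$ be its overlap-free fixed point starting with $0$.
Put $\overline a=1-a$ and $S=\{\epsilon,0,1,00,11\}$. We need two results of
Karhum\"aki and Shallit \cite{KS}. The first extends a theorem of Restivo
and Salemi \cite{RS}.

\begin{theorem}\label{ks}
\leavevmode
\begin{itemize}
\item[(a)] Every ${\bf w}\in F_2(7/3)$ can be written $x\mu({\bf w}')$ with
$x\in S$ and ${\bf w}'\in F_2(7/3)$.
\item[(b)] The language of finite $(7/3)^+$-free binary words is exponential.
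\end{itemize}
\end{theorem}

In \cite{KS}, part (a) is stated for finite words, in the form $x\mu(w')x'$
with $x,x'\in S$. The version above follows because one $x$ must serve for
infinitely many prefixes of $\bf w$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha\ge2^+$ be an extended real.
\begin{itemize}
\item[(a)] If $\alpha\le7/3$, then $\FO(F_2(\alpha))$ is Turing equivalent
to $\alpha$.
\item[(b)] If $\alpha\ge(7/3)^+$, then $\FO(F_2(\alpha))$ is $\Pi^1_1$-hard.
It is $\Pi^1_1$-complete if $\alpha$ is computable.
\end{itemize}
In particular, $\FO(F_2(\alpha))$ is decidable if and only if $\alpha$ is
computable and $\alpha\le7/3$.
\end{theorem}

\section{Decidability for real exponents}

Part (a) of Theorem~\ref{main} rests on the next statement.

\begin{theorem}\label{threshold}
Let $\varphi$ be a sentence that holds in some word of $F_2(7/3)$. Then
$$\theta_\varphi=\inf\{\ce({\bf w}) : {\bf w}\in F_2(7/3),\
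{\bf w}\models\varphi\}$$
is rational, and can be computed from $\varphi$.
\end{theorem}

The plan is to express $\ce({\bf w})$ as the cost of a run in an automaton
with one real register, and then to minimize that cost.

\subsection{Codes}

A \emph{code} is a sequence $(x_j,u_j)_{j\ge0}$, with $x_j\in S$ and
$u_j\in\{0,1\}^{12}$, such that each $u_j$ is a prefix of $x_j\mu(u_{j+1})$.
Put
$$P_j=x_0\,\mu(x_1)\cdots\mu^{j-1}(x_{j-1}).$$
Each word $P_j\mu^j(u_j)$ is a prefix of the next, so the code specifies an
infinite word $\bf w$. Deleting the first $j$ terms leaves the code of a word
${\bf w}_j$ that begins with $u_j$, and
$${\bf w}_j=x_j\mu({\bf w}_{j+1}),\qquad {\bf w}=P_j\mu^j({\bf w}_j).$$
By Theorem~\ref{ks}(a), every word in $F_2(7/3)$ has a code. If $\bf w$ is
$7/3$-free, then so is every ${\bf w}_j$.

The following proposition is due to Schaeffer and Shallit \cite{SS}. Their
codes do not include the $u_j$, so we recall the argument.

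\begin{proposition}\label{aut}
From a sentence $\varphi$ one can construct a B\"uchi automaton accepting
exactly the codes of the words that satisfy $\varphi$.
\end{proposition}

\begin{proof}
Every $n$ can be written $|P_j|+2^ji+r$ with $0\le i<12$ and $0\le r<2^j$.
Indeed, take the largest $j$ with $|P_j|\le n$ if there is one, and otherwise
any $j$ with $2^j>n$. For each such expression we have
${\bf w}[n]\equiv u_j[i]+{\bf t}[r]\pmod 2$. Now
$|P_j|=\sum_{h<j}|x_h|2^h$, and both addition and $\bf t$ are computed by
automata in base $2$. So an automaton reading the code in parallel with $n$,
least significant digit first, can guess $j,i,r$ and verify ${\bf w}[n]$.
The other atomic formulas are also recognized by automata. Finally, B\"uchi
automata are effectively closed under Boolean operations and projection.
\end{proof}

\subsection{The critical exponent of a coded word}

A \emph{match of shift $p\ge1$} in $\bf w$ is a maximal nonempty interval $I$
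of positions $i$ with ${\bf w}[i]={\bf w}[i+p]$. It corresponds to a factor
of length $|I|+p$ with period $p$.

\begin{lemma}\label{match}
Let ${\bf w}=x\mu({\bf w}')$ with $x\in S$, and let $I$ be a match of shift
$p$ in $\bf w$.
\begin{itemize}
\item[(a)] If $p$ is odd and $i,i+1\in I$, then ${\bf w}[i]\ne{\bf w}[i+1]$,
except possibly when $i=0$ and $|x|=2$.
\item[(b)] If $p$ is even and $|I|\ge2$, there is a match $I'$ of shift $p/2$
in ${\bf w}'$ such that $I$ consists of the positions $|x|+2h$ and $|x|+2h+1$
for $h\in I'$, and possibly also $|x|-1$. If $I$ contains $|x|-1$ or $0$,
then $0\in I'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) One of $i$ and $i+p$ has the form $|x|+2h$ with $h\ge0$. The letter at
such a position differs from the next one.

(b) Each of $|x|+2h$ and $|x|+2h+1$ lies in a match of shift $p$ exactly when
${\bf w}'[h]={\bf w}'[h+p/2]$. If $|x|=2$, then $0$ and $1$ are not both in
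$I$, because ${\bf w}[0]={\bf w}[1]$ and ${\bf w}[p]\ne{\bf w}[p+1]$. Since
$I$ is an interval with at least two elements, the claims follow.
\end{proof}

We first record some examples. They are of the kind used by Currie and
Rampersad \cite{CR08}.

\begin{lemma}\label{dyadic}
For $0\le e<2^j$ there is an infinite binary word of critical exponent
$2+e/2^j$ whose prefix of length $2^{j+1}+e$ has period $2^j$.
\end{lemma}

\begin{proof}
Consider a match in $\mu({\bf w}')$ with $|I|>p$. It contains two positions
at distance $p$ with equal letters, so $p$ is even by Lemma~\ref{match}(a).
By Lemma~\ref{match}(b) it comes from a match in ${\bf w}'$ with $|I'|>p/2$.

Let $\bf v$ be a suffix of $\bf t$ beginning with $00$. By the previous
paragraph, $\mu^j({\bf v})$ is overlap-free, and in $\mu^j(0{\bf v})$ every
factor with period $p$ and length $>2p$ has $p\ge2^j$. Delete the first
$2^j-e$ letters of $\mu^j(0{\bf v})$. The resulting word has the required
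prefix. A factor of it with period $p$ has length at most $2p+e$, since
removing $e$ more letters leaves $\mu^j({\bf v})$. So no exponent exceeds
$2+e/2^j$.
\end{proof}

Given a code, define letters $a_j$ and numbers $y_j\in[0,1)$ by $a_0=0$,
$y_0=0$, and
\begin{equation}\label{register}
(a_{j+1},y_{j+1})=
\begin{cases}
(\overline{a_j},\ y_j/2), & \text{if $x_j=\epsilon$};\\
(a_j,\ (1+y_j)/2), & \text{if $x_j=\overline{a_j}$};\\
(\overline b,\ 1/2), & \text{otherwise, where $b$ is the last letter of $x_j$}.
\end{cases}
\end{equation}
For $u\in\{0,1\}^{12}$ and $1\le q\le5$, let $m_q(u)=\lcp(u,u[q..12))$. Put
$$G_{u,a}(y)=\max\left(2,\ \max_{1\le q\le5}
\left(1+\frac{m_q(u)+[u[q-1]=a]\,y}{q}\right)\right),$$
where the bracket is $1$ if the equality holds and $0$ if not.

\begin{lemma}\label{formula}
For every code of a word ${\bf w}\in F_2(7/3)$ we have
$\ce({\bf w})=\sup_j G_{u_j,a_j}(y_j)$.
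\end{lemma}

\begin{proof}
Let $e_j(a)$ be the length of the longest common suffix of $P_j$ and
$\mu^j(a)$. We claim that
$$e_j(a_j)=2^jy_j<2^j\qquad\text{and}\qquad e_j(\overline{a_j})=0.$$
This holds for $j=0$. For the induction step, compare
$P_{j+1}=P_j\mu^j(x_j)$ with $\mu^{j+1}(a)=\mu^j(a)\mu^j(\overline a)$.
The words $\mu^j(0)$ and $\mu^j(1)$ end in different letters, so
$$e_{j+1}(a)=
\begin{cases}
e_j(\overline a), & \text{if $x_j=\epsilon$};\\
2^j+e_j(a), & \text{if $x_j=\overline a$};\\
2^j, & \text{if $x_j=\overline a\,\overline a$};\\
0, & \text{if $x_j$ ends in $a$}.
\end{cases}$$
This agrees with \eqref{register}, and proves the claim.

The prefix of ${\bf w}_j$ of length $q+m_q(u_j)$ has period $q$. Its image
under $\mu^j$, together with the preceding $e_j(u_j[q-1])$ letters of
$\bf w$, has period $2^jq$. Also, every infinite binary word contains a
square. Hence $\ce({\bf w})\ge G_{u_j,a_j}(y_j)$ for all $j$.

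For the other inequality, call a match $I$ of shift $p$ \emph{large} if
$|I|>p$, or if $|I|=p$ and $0\in I$. Call it \emph{final} if $0\in I$ and
$p\le5$. Let $I$ be a large match in some ${\bf w}_j$ that is not final.
Either $p\ge6$, or $|I|>p$; in the second case $2+1/p<7/3$, so $p\ge4$.
If $p$ were odd we would therefore have $|I|\ge6$. Lemma~\ref{match}(a) would
then give a factor $01010$ or $10101$, of exponent $5/2$. So $p$ is even.

Lemma~\ref{match}(b) now gives a match $I'$ in ${\bf w}_{j+1}$ with
$|I|=2|I'|+\delta$, where $\delta\in\{0,1\}$. Thus $|I'|\ge p/2$. If equality
holds, then $\delta=1$ or $0\in I$, and in both cases $0\in I'$. So $I'$ is
large.

Now start with any match $I$ in $\bf w$ with $|I|>p$, and repeat this step.
The shift halves each time, so we reach a final match $[0,m)$ of shift
$q=p/2^j\le5$ in some ${\bf w}_j$. Since $m+q<7q/3<12$, we have $m=m_q(u_j)$.
Each step accounts for at most one extra position on the left. Hence $I$
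consists of the $2^jm$ positions coming from $[0,m)$, preceded by $e$ others,
where $e\le1+2+\cdots+2^{j-1}<2^j$. The letters at these $e$ positions form a
suffix of $P_j$. They recur $2^jq$ places later, as a suffix of
$\mu^j(u_j[q-1])$. Therefore $e\le e_j(u_j[q-1])$, and
$1+|I|/p\le G_{u_j,a_j}(y_j)$.
\end{proof}

\subsection{Runs of least cost}

Consider a B\"uchi automaton with initial state $s_0$, in which every
transition $\tau$ carries two functions on $[0,1]$:
\begin{itemize}
\item an \emph{update} $f_\tau$, which is one of $y\mapsto y/2$,
$y\mapsto(1+y)/2$ and $y\mapsto1/2$;
\item a \emph{price} $g_\tau$, which is a maximum of finitely many affine
functions with rational coefficients and slopes in $[0,1]$.
\end{itemize}
A path $\tau_0\tau_1\cdots$ started at the value $y_0$ has values
$y_{j+1}=f_{\tau_j}(y_j)$, and its \emph{cost} is $\sup_jg_{\tau_j}(y_j)$.
The empty path has cost $-\infty$. Runs start at $s_0$ with the value $0$.
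The final value of a finite path $\pi$ started at $y$ is written $f_\pi(y)$.

Lowering the starting value raises neither the cost nor the final value.
Raising it by $\eta$ adds at most $\eta$ to the cost, and at most $\eta/2$ to
the final value of a nonempty path. For nonempty $\pi$, the map $f_\pi$ has a
unique fixed point $r_\pi$, which is rational.

\begin{lemma}\label{cost}
If there is an accepting run, then the infimum $\theta$ of the costs of
accepting runs belongs to a finite set of rationals that can be computed from
the automaton.
\end{lemma}

\begin{proof}
Let $N$ be the number of states. Let $Z(y)$ be the finite set of all numbers
$f_\pi(y)$ and $f_\pi(r_{\pi'})$, where $\pi$ and $\pi'$ are paths of length
at most $N$ and $\pi'$ is nonempty. Note that $y\in Z(y)$. We show that
$\theta$ lies in
$$C=\{g_\tau(z) : \tau\text{ a transition},\ y\in Z(0),\ z\in Z(y)\}.$$

\emph{Step 1: least values.} Fix a state $s$, a value $y$, and a set $E$ of
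transitions. Let $\nu(t)$ be the infimum of $f_\pi(y)$ over the nonempty paths
$\pi$ in $E$ from $s$ to $t$, when there are any. Splitting off the last
transition shows that $\nu(t)$ equals $f_\tau(y)$ for some $\tau\in E$ from
$s$ to $t$, or $f_\tau(\nu(t'))$ for some $\tau\in E$ from a state $t'$ to
$t$. Follow these equations backwards. Within $N$ steps we meet the first
alternative or repeat a state. So either $\nu(t)=f_\pi(y)$ with $\pi$
nonempty, or $\nu(t)=f_\pi(r_{\pi'})$, where the paths have length at most
$N$. In particular $\nu(t)\in Z(y)$.

\emph{Step 2: exchange.} Fix $s$, $y$ and a real $\beta$, and consider finite
paths from $s$ started at $y$. Call such a path \emph{cheap} if its cost is
$<\beta$. Say that $\pi'$ \emph{improves} $\pi$ if both end in the same state,
$f_{\pi'}(y)\le f_\pi(y)$, and $\pi'$ is nonempty whenever $\pi$ is. Let $E$
be the set of transitions that occur in cheap paths. We claim that every path
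in $E$ is improved by a cheap path.

We use induction on the length, the empty path being trivial. Given
$\pi\tau$ in $E$, let $\pi'$ be a cheap path improving $\pi$. As $\tau\in E$,
there is also a cheap path $\pi''\tau$. Append $\tau$ to whichever of $\pi'$
and $\pi''$ has the smaller final value. The result is cheap and improves
$\pi\tau$.

\emph{Step 3: lowering the cost.} Suppose that $\theta\notin C$. Choose
$\beta_1<\theta<\beta_2$ with $[\beta_1,\beta_2]\cap C=\emptyset$. We claim
that, from any state $s$ and any value $y\in Z(0)$, each finite path of cost
$<\beta_2$ is improved by one of cost $<\beta_1$.

Take $E$ as in Step 2, with $\beta=\beta_1$. It suffices to show that the
given path lies in $E$. If not, let $\tau$ be its first transition outside
$E$, and let $t$ be the state that $\tau$ leaves. Put $z=y$ if $\tau$ begins
the path, and $z=\nu(t)$ otherwise. The path takes $\tau$ at a value $\ge z$,
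so $g_\tau(z)<\beta_2$. As $g_\tau(z)\in C$, it follows that
$g_\tau(z)<\beta_1$. By Step 2 there are cheap paths to $t$ with final value
below $z+\eta$, for every $\eta>0$. For small $\eta$, appending $\tau$ keeps
such a path cheap. So $\tau\in E$, a contradiction.

\emph{Step 4: the acceptance condition.} Take an accepting run of cost
$\beta<\beta_2$. Let $s$ be an accepting state that it visits infinitely
often, and let $H$ be the set of transitions that it uses infinitely often.
By a \emph{loop} we mean a nonempty path in $H$ from $s$ to $s$. Let
$\Phi(y)$ be the infimum of $f_\pi(y)$ over all loops $\pi$. Then $\Phi$ is a
nondecreasing contraction of $[0,1]$. Let $r$ be its fixed point. Step 1,
with $E=H$ and $y=r$, shows that $r$ has the form $r_\pi$ or
$f_\pi(r_{\pi'})$, so $r\in Z(0)$.

Fix $\eta>0$ with $\beta_1+2\eta<\theta$. There is a loop with
$f_\pi(r)<r+\eta/4$, and hence with $r_\pi<r+\eta/2$. Repeating it, we see
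that from any starting value some loop ends below $r+\eta$.

From some point on, the run stays in $H$, and the values $y,y'$ at successive
visits to $s$ satisfy $y'\ge\Phi(y)$. So these values have lower limit at
least $r$. Choose a late visit whose value $y$ exceeds $r-(\beta_2-\beta)$.
The remainder of the run uses every transition of $H$, and it has cost
$<\beta_2$ whether it is started at $y$ or at $r$. By Step 2, from either
value there is a nonempty path from $s$ to $s$, of cost $<\beta_2$, that ends
below $r+\eta$. This gives two paths of cost $<\beta_2$ ending at $s$ below
$r+\eta$:
\begin{itemize}
\item a path $\pi_1$ from $s_0$, started at $0$;
\item a nonempty path $\pi_2$ from $s$, started at $r$.
\end{itemize}
By Step 3 we may assume that both have cost $<\beta_1$. In the accepting run
$\pi_1\pi_2\pi_2\cdots$, every copy of $\pi_2$ starts at a value at most
$r+2\eta$, by induction. So this run has cost at most $\beta_1+2\eta<\theta$,
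a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Apply Proposition~\ref{aut} to the sentence ``$\varphi$ holds and the word is
$7/3$-free'', and store the letter $a_j$ in the state. Give a transition that
reads $(x_j,u_j)$ the update prescribed by \eqref{register} and the price
$G_{u_j,a_j}$. By Lemma~\ref{formula}, the cost of an accepting run is the
critical exponent of the coded word. Lemma~\ref{cost} now yields rationals
$c_1<\cdots<c_m$, one of which is $\theta_\varphi$.

For each $i<m$ we can test, by Proposition~\ref{aut}, whether $\varphi$ holds
in a $7/3$-free word with critical exponent at most $(c_i+c_{i+1})/2$. Then
$\theta_\varphi$ is the first $c_i$ that passes this test, or $c_m$ if none
does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For rational $\alpha$ the theory is decidable by Proposition~\ref{aut}; this
is the case treated in \cite{SS}. So let $\alpha$ be irrational.

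Given $\varphi$, first test whether it holds in some word of $F_2(7/3)$. If
not, it holds in no word of $F_2(\alpha)$. If so, compute $\theta_\varphi$.
Since $\theta_\varphi\ne\alpha$, the sentence holds in some word of
$F_2(\alpha)$ exactly when $\theta_\varphi<\alpha$. Applying this to
negations decides the theory with one query to $\alpha$.

Conversely, by Lemma~\ref{dyadic}, a rational $q\ge2$ is less than $\alpha$
exactly when some word of $F_2(\alpha)$ has a factor of exponent $>q$. This
is one query to the theory.
\end{proof}

\section{Undecidability for exponential classes}

The formulas in this section do not use $V_2$. We prove the following result.

\begin{theorem}\label{entropy}
Let $L$ be an exponential factorial language over a finite alphabet, and let
$\cal C$ be a set of finite or infinite words over that alphabet.
\begin{itemize}
\item[(a)] If every word of $L$ is a factor of the infinite word $\bf w$, then
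multiplication is definable in $(\Enn,<,+,n\mapsto{\bf w}[n])$.
\item[(b)] If every word of $L$ is a factor of some member of $\cal C$, then
$\FO({\cal C})$ is $\Pi^0_1$-hard, and hence undecidable.
\item[(c)] If $\cal C$ contains every infinite word whose factors all lie in
$L$, then $\FO({\cal C})$ is $\Pi^1_1$-hard.
\end{itemize}
\end{theorem}

Let the alphabet be $\{0,\ldots,k-1\}$, and put $\rho=\rho(L)$ and
$\sigma=\sqrt\rho>1$. We first pass to a minimal sublanguage, as is done for
entropy-minimal systems \cite{CS}.

Consider the factorial languages $K\subseteq L$ with $p_K(n)\ge\rho^n$ for
all $n$. They include $L$. The intersection of a chain of them is another,
since there are finitely many words of each length. By Zorn's lemma there is
a minimal one, which we call $K$ from now on. Clearly $\rho(K)=\rho$. For
$u\in K$, $t\ge0$ and $\ell\ge1$, put
$$\Lambda_\ell(u,t)=\{\lambda : |\lambda|=\ell\text{ and }us\lambda\in K
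\text{ for some $s$ with }|s|=t\}.$$

\begin{lemma}\label{core}
\leavevmode
\begin{itemize}
\item[(a)] For all $u,v\in K$ there is a word $s$ with $usv\in K$.
\item[(b)] For each $\ell\ge1$ there is a set $\Lambda=\Lambda_\ell(u_0,t_0)$
with $|\Lambda|\ge\sigma^\ell$ such that every $u\in K$ satisfies
$\Lambda\subseteq\Lambda_\ell(u,t)$ for some $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in K$, the words of $K$ that avoid $u$ form a proper factorial
sublanguage $K_u$. By minimality, $\rho(K_u)<\rho$. The number of words of
length $2N$ in $K$ whose first half avoids $u$, or whose second half avoids
$v$, is therefore at most
$$\bigl(p_{K_u}(N)+p_{K_v}(N)\bigr)\,p_K(N)=o(\rho^{2N}).$$
So for large $N$, at least $\rho^{2N}/2$ words of length $2N$ in $K$ contain
$u$ in the first half and $v$ in the second. This proves (a).

Let $N$ be a large multiple of $\ell$. At least $\rho^{2N}/(2N+2)$ of these
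words contain $u$ at one fixed position in the first half. Among them, the
number of different second halves is at least
$$\frac{\rho^{2N}}{(2N+2)\,p_K(N)}=\rho^{N-o(N)}>\sigma^N.$$
Cut the second halves into $N/\ell$ blocks of length $\ell$. The $i$'th block
always lies in one set $\Lambda_\ell(u,t_i)$. Hence every $u\in K$ satisfies
$|\Lambda_\ell(u,t)|\ge\sigma^\ell$ for some $t$.

Suppose (b) fails. Then each of the finitely many sets
$\Lambda=\Lambda_\ell(u_0,t_0)$ of size at least $\sigma^\ell$ has a word
$u_\Lambda\in K$ with $\Lambda\not\subseteq\Lambda_\ell(u_\Lambda,t)$ for all
$t$. By (a), some $u\in K$ contains every $u_\Lambda$. Choose $t$ so that
$\Lambda=\Lambda_\ell(u,t)$ has size at least $\sigma^\ell$, and write
$u=u'u_\Lambda u''$. Then $\Lambda\subseteq\Lambda_\ell(u_\Lambda,|u''|+t)$,
a contradiction.
\end{proof}

In particular, every word of $K$ has two different extensions of the same
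length in $K$. The next lemma says that one formula, with a fixed number of
parameters, defines all finite sets. Its turns play the role of the best
approximations in \cite{HT}.

\begin{lemma}\label{sets}
There is a formula $\psi(e;\bar p)$ with the following property. For every
finite $A\subseteq\Enn$ there is a word $z\in K$ such that, in every word
having $z$ as a factor, $A=\{e:\psi(e;\bar p)\}$ for suitable integers
$\bar p$.
\end{lemma}

\begin{proof}
Put $\delta=\log\sigma/\log k$ and $J=\lceil2/\delta\rceil$. These constants
do not depend on $A$. Let $A\subseteq[0,n]$, put $\ell=Jn+1$, and take
$\Lambda=\Lambda_\ell(u_0,t_0)$ from Lemma~\ref{core}(b). We call the elements
of $\Lambda$ \emph{labels}.

\emph{Step 1: coding a number by four labels.} Let $D\subseteq[0,\ell)$ be the
set of values $\lcp(\lambda,\lambda')$ for distinct labels $\lambda,\lambda'$.
A label is determined by its letters at the positions in $D$. So
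$k^{|D|}\ge\sigma^\ell$, that is, $|D|\ge\delta\ell$. For $e\in A$, the sets
$D,D+e,\ldots,D+Je$ lie in $[0,2\ell)$, and their sizes sum to more than
$2\ell$. Two of them must meet. Hence there are an integer $j(e)\in[1,J]$ and
four labels with
\begin{equation}\label{four}
j(e)\,e=\lcp(\lambda_1,\lambda_2)-\lcp(\lambda_3,\lambda_4).
\end{equation}

\emph{Step 2: coding a list of quadruples by five words.} A \emph{turn} of
$v\in K$ is a position $m<|v|$ such that $v[0..m)\,a\in K$ for some letter
$a<v[m]$. For $c\in K$ and $m\le|c|$, let $t$ be least with
$\Lambda\subseteq\Lambda_\ell(c[0..m),t)$, and put
$$c\langle m\rangle=c[m+t..m+t+\ell),$$
provided that $c$ is long enough. Extending $v$ in $K$ does not affect which
of its old positions are turns. Extending $c$ does not affect the values
$c\langle m\rangle$ already defined.

We claim that for every finite list of quadruples of labels there are
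$v,c_1,\ldots,c_4\in K$ such that $v$ has one turn for each quadruple, and at
the $i$'th turn $m$ the $i$'th quadruple is
$(c_1\langle m\rangle,\ldots,c_4\langle m\rangle)$.

Start with five empty words, and add the quadruples
$(\lambda_1,\ldots,\lambda_4)$ one at a time. Extend $v$ repeatedly by the
least letter that keeps it in $K$. This creates no turn. Continue until $v$
is at least as long as every $c_h$ and two different letters are available.
This must happen, since otherwise some word of $K$ would have only one
extension of each length. Let $m=|v|$, and append the larger letter, so that
$m$ is a turn. Extend each $c_h$ in $K$ to length $m$. With $t$ least such
that $\Lambda\subseteq\Lambda_\ell(c_h,t)$, extend it further to a word
$c_hs\lambda_h\in K$ with $|s|=t$. This proves the claim.

\emph{Step 3: the formula.} For each $j\in[1,J]$, apply Step 2 to the
quadruples \eqref{four} of those $e\in A$ with $j(e)=j$. This gives words
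$v^j,c^j_1,\ldots,c^j_4$. Then $e\in A$ if and only if
\begin{equation}\label{decode}
\bigvee_{j=1}^J\ \exists m\ \Bigl(m\text{ is a turn of }v^j\ \wedge\
je+\lcp\bigl(c^j_3\langle m\rangle,c^j_4\langle m\rangle\bigr)
=\lcp\bigl(c^j_1\langle m\rangle,c^j_2\langle m\rangle\bigr)\Bigr).
\end{equation}
Let $M$ exceed $|u_0|+t_0+\ell$ and the lengths of these $5J$ words. By
Lemma~\ref{core}(a), some $z\in K$ contains every word of $K$ of length at
most $M$. The set $\Lambda$, the turns, and the labels in \eqref{decode}
depend only on which words of length at most $M$ belong to $K$. So they are
unchanged if $K$ is replaced by the set of factors of $z$.

After this replacement, \eqref{decode} is a first-order statement about any
word containing $z$. Indeed, we represent factors of that occurrence of $z$
by their positions and lengths. Then \eqref{decode} involves only
quantification over such factors, equality of factors, comparison of letters,
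and addition. The product $je$ is a sum, as $j$ is a constant. We take this
statement as $\psi$. Its parameters are $\ell$, $t_0$, and the positions and
lengths of $z$, $u_0$ and the $5J$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
We use the classical passage from squares to multiplication
(cf.~\cite{Putnam}). Let $\Sq(y,s)$ say that, for some $\bar p$, the set
$\{e:\psi(e;\bar p)\}$ has these three properties:
\begin{itemize}
\item it contains $0$ and $1$;
\item any three consecutive elements $a<b<c$ satisfy $a+c=2b+2$;
\item $s$ and $s+2y+1$ are consecutive elements.
\end{itemize}
Such a set is an initial segment of the squares, so $\Sq(y,s)$ implies
$s=y^2$ in every word. Let $\Mult(y,y',n)$ be the formula
$$\exists s,s'\ \bigl(\Sq(y,s)\wedge\Sq(y',s')\wedge\Sq(y+y',s+s'+2n)\bigr).$$
In every word, $\Mult(y,y',n)$ implies $n=yy'$. By Lemma~\ref{sets}, for each
$B$ there is a word $z_B\in K$ such that $\Mult(y,y',yy')$ holds for all
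$y,y'\le B$ in every word containing $z_B$. This proves (a).

(b) Write a Diophantine equation as a system of equations of the forms $y=1$,
$y+y'=n$ and $yy'=n$. Replace the last kind by $\Mult$, and quantify all
variables existentially. The resulting sentence holds in some member of
$\cal C$ exactly when the equation has a solution in $\Enn$. That problem is
$\Sigma^0_1$-complete \cite{Mat}.

(c) For each $P\subseteq\Enn$ we build an infinite word ${\bf w}_P$ as the
limit of words $v_i\in K$, starting from $v_0=\epsilon$. Let $v_i'$ be the
first word of $K$, ordered by length and then lexicographically, that begins
with $v_i$, contains every word of $K$ of length $i$, and can be extended in
$K$ by two different letters. It exists by Lemma~\ref{core}. Put
$v_{i+1}=v_i'a$, where $a$ is the largest such letter if $i\in P$, and the
smallest otherwise.

The set of factors of ${\bf w}_P$ is exactly $K$. So ${\bf w}_P\in\cal C$,
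and $\Mult$ defines multiplication in ${\bf w}_P$. The recursion can be
retraced from ${\bf w}_P$ alone, because $K$ is its set of factors and the
$v_i$ are its prefixes. Thus $P$ is arithmetical in ${\bf w}_P$, by a
definition that does not depend on $P$. Using $\Mult$ for multiplication, we
get one formula $\pi(i)$ that defines $P$ in ${\bf w}_P$ for every $P$.

Let $\chi(P)$ be a sentence of first-order arithmetic with a unary predicate
$P$. Let $\chi'$ result from replacing $P$ by $\pi$ and multiplication by
$\Mult$. Consider the sentence
$$\bigl(\forall y,y'\ \exists n\ \Mult(y,y',n)\bigr)\implies\chi'.$$
In any word satisfying the hypothesis, $\Mult$ is true multiplication and
$\pi$ defines some set. Every set arises in this way from a member of
$\cal C$. So the sentence belongs to $\FO({\cal C})$ exactly when $\chi(P)$
holds for all $P\subseteq\Enn$. That problem is $\Pi^1_1$-complete
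\cite{Rogers}.
\end{proof}

\section{Applications}

\subsection{Binary words beyond $7/3$}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Apply Theorem~\ref{entropy}(c) to the language of Theorem~\ref{ks}(b). If
$\alpha$ is computable, then $\alpha$-freeness is an arithmetical property of
$\bf w$. So ``every $\alpha$-free $\bf w$ satisfies $\varphi$'' is a $\Pi^1_1$
statement, uniformly in $\varphi$.
\end{proof}

The bound $7/3$ is sharp for finite words too.

\begin{corollary}
For $\alpha\ge(7/3)^+$, the first-order theory of the finite binary
$\alpha$-free words is undecidable. It is $\Pi^0_1$-complete if $\alpha$ is
computable.
\end{corollary}

\begin{proof}
Hardness is Theorem~\ref{entropy}(b). For computable $\alpha$ we can list the
finite $\alpha$-free words and decide a given sentence in each of them. So
the sentences outside the theory can be enumerated.
\end{proof}

\subsection{Larger alphabets}

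By Dejean's theorem, whose last cases were proved in \cite{CR11,Rao}, the set
$F_k(\alpha)$ is nonempty exactly when $\alpha\ge\RT(k)^+$. Here
$\RT(3)=7/4$, $\RT(4)=7/5$, and $\RT(k)=k/(k-1)$ for $k\ge5$. Ochem
\cite{Ochem} conjectured that the $\RT(k)^+$-free words over $k$ letters form
an exponential language for every $k\ge3$. This has been proved for $k=3,4$
\cite{Ochem}, for $5\le k\le10$ \cite{KR}, for odd $k$ with $7\le k\le101$
\cite{TS}, and for $k\ge27$ \cite{CMR}.

\begin{corollary}\label{alph}
Let $k\ge3$ and $\alpha\ge\RT(k)^+$. If $k\in\{12,14,\ldots,26\}$, assume also
that $\alpha\ge\RT(k-1)^+$. Then $\FO(F_k(\alpha))$ is $\Pi^1_1$-hard.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{entropy}(c) to the $\RT(k)^+$-free words over $k$ letters.
For the eight exceptional values, use the $\RT(k-1)^+$-free words over $k-1$
letters instead.
\end{proof}

For example, the theory of the infinite ternary squarefree words is
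undecidable.

\subsection{Quantifying over words}

Schaeffer and Shallit also use their method to compare different words. To
formalize this, add to the language variables ${\bf w},{\bf w}',\ldots$ that
range over $F_2(\alpha)$ and may be quantified. We call the set of true
sentences the \emph{two-sorted theory} of $F_2(\alpha)$. For this theory
their hypotheses are exactly right.

\begin{theorem}
Let $\alpha\ge2^+$. The two-sorted theory of $F_2(\alpha)$ is decidable if and
only if $\alpha$ is rational and $\alpha\le7/3$.
\end{theorem}

\begin{proof}
For rational $\alpha\le7/3$, a B\"uchi automaton recognizes the codes of
$\alpha$-free words. So the proof of Proposition~\ref{aut} handles word
quantifiers as quantifiers over these codes. For $\alpha\ge(7/3)^+$ we apply
Theorem~\ref{main}(b).

Let $\alpha<7/3$ be irrational. By Lemma~\ref{dyadic},
$\lfloor2^j\alpha\rfloor$ is the greatest $n$ such that some word of
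$F_2(\alpha)$ has a prefix of length $n$ with period $2^j$. So the map
$2^j\mapsto\lfloor2^j\alpha\rfloor$ is definable. Binary digits are definable
from $V_2$ \cite{BHMV}. Representing $j,j',\ell$ by $2^j,2^{j'},2^\ell$, we
can therefore define the equivalence relation
$$j\approx_\ell j'\iff
\lfloor2^j\alpha\rfloor\equiv\lfloor2^{j'}\alpha\rfloor\pmod{2^\ell}.$$
We can also quantify over finite sets $X\subseteq\Enn$, represented by
$\sum_{j\in X}2^j$.

For $j\ge\ell$, the class of $j$ records the block of $\ell$ binary digits of
$\alpha$ that ends at the $j$'th place. The expansion of $\alpha$ is not
ultimately periodic. By the Morse--Hedlund theorem \cite{MH}, applied to a
suitable suffix, more than $\ell$ blocks of length $\ell$ occur in it
infinitely often. So $\approx_\ell$ has more than $\ell$ infinite classes.
Choosing elements in increasing order, we see that every finite linear order
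with an equivalence relation is isomorphic to some $(X,<,\approx_\ell)$.

It is undecidable whether a first-order sentence about a linear order, an
equivalence relation and unary predicates has a finite model \cite{BDMSS}.
This question can now be asked in the two-sorted theory, by quantifying
existentially over $\ell$, over $X$, and over one subset of $X$ for each
predicate.
\end{proof}

\section{Going further}\label{further}

Theorem~\ref{main} is complete for infinite binary words. Two neighbouring
cases are not settled here.

The first is the theory of the \emph{finite} binary $\alpha$-free words when
$\alpha<7/3$ is irrational and computable. (For noncomputable $\alpha$ it is
undecidable, by Lemma~\ref{dyadic}.) A finite word can have overlaps at both
ends, so its critical exponent needs two registers. The exchange in the proof
of Lemma~\ref{cost} then fails, since two pairs of values need not be
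comparable.

The second is the range $\RT(k)^+\le\alpha\le\RT(k-1)$ for the eight
exceptional values of $k$ in Corollary~\ref{alph}. By Theorem~\ref{entropy},
Ochem's conjecture would make these theories undecidable as well. A recent
manuscript of Tunev \cite{Tunev} proposes constructions for even alphabets;
we have not verified it and do not use it.

Finally, our undecidability proofs rely on addition. We do not know whether
the theory of the binary cubefree words is decidable when only the order on
positions is available.

\end{document}
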